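\documentclass[12pt]{amsart}
\usepackage[left=20mm,right=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\temp}{\mathrm{temp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
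\DeclareMathOperator{\Aut}{Aut}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}

\title[On the Sakellaridis--Venkatesh conjecture for $E_6$ and $E_7$]
{On the Sakellaridis--Venkatesh conjecture for the symmetric spaces
$\GE_6\bs E_7$ and $F_4\bs E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Plancherel decomposition of the exceptional $p$-adic symmetric
spaces $\GE_6\bs E_7$, $F_4\bs E_6$ and $F_4\bs{}^2E_6$, for every $p$. The
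spectrum is multiplicity free. It consists of explicit Langlands quotients,
indexed by the tempered $L$-parameters of $\SO_7$, $\PGL_3$ and $\PU_3$
respectively. For the two split spaces this is the conjecture of Sakellaridis
and Venkatesh. The proof evaluates one standard intertwining operator in two ways.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a $p$-adic field $F$, a split reductive group $G$ over $F$, and a homogeneous
spherical $G$-variety $X$ with an invariant measure. The basic problem of harmonic
analysis on $X$ is to decompose the unitary representation $L^2(X)$ of $G(F)$.
Sakellaridis and Venkatesh \cite{SV17} attach to $X$ a group $G_X$ and a morphism
$\widehat{G}_X\times\SL_2(\C)\to\widehat G$. Through this morphism, a tempered
$L$-parameter $\phi$ of $G_X$ gives an Arthur parameter $\Psi_\phi$ of $G$. They
conjecture that
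\[
  L^2(X)\simeq\int^{\oplus}_{\Phi_{\temp}(G_X)}\cH_\phi\,d\phi ,
\]
where $\cH_\phi$ is a sum of members of the Arthur packet of $\Psi_\phi$
(see Conjecture~\ref{conj:SV}).

The general theory of \cite{SV17} and of Delorme \cite{Del18} reduces $L^2(X)$ to
the discrete spectra of $X$ and of its degenerations, but does not determine these
discrete spectra. The unramified part of $L^2(X)$ was computed by Sakellaridis
\cite{Sak13}. Complete Plancherel formulas are known for several spaces attached to
general linear groups: see Beuzart-Plessis \cite{BP21,BP20} for Galois and
Hermitian periods, Duhamel \cite{Duh19} for Shalika and linear periods, and
Lapid--Offen \cite{LO19} and Mukherjee \cite{Muk26} for symplectic periods.

For exceptional groups, the closest earlier work is that of Gan and Gomez
\cite{GG14}, who treat a number of spaces of low rank by theta correspondences. In
particular they decompose $L^2(F_4\bs E_6)$ over the tempered dual of a group of
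type $A_2$. Their fibres are theta lifts, which are not identified in the Langlands
classification. The rank three space $\GE_6\bs E_7$ is not on their list. To our
knowledge, nothing beyond the general results above was known about its spectrum.

This paper gives the full Plancherel formula for the following spaces, where $G$ is
adjoint and $\GE_6$ denotes the Levi subgroup of type $E_6$ in $E_7$.
\[
\begin{array}{c|c|c|c}
 X & G_X & \ov M & \widehat{G}_X\to\widehat{\ov M}\\ \hline
 \GE_6\bs E_7 & \SO_7 & \PGL_6 & \Sp_6\subset\SL_6\\
 F_4\bs E_6 & \PGL_3 & \PGL_3\times\PGL_3 & g\mapsto(g,{}^tg^{-1})\\
 F_4\bs{}^2E_6 & \PU_3 & \mathrm{Res}_{E/F}\PGL_3 & \text{base change}
\end{array}
\]
Here $\ov M$ is the adjoint group of the Levi factor of a parabolic subgroup $P=MN$
of corank two. A parameter $\phi\in\Phi_{\temp}(G_X)$ gives a tempered
representation $\tau_\phi$ of $\ov M$. Let $\eta$ be the positive character of $M$
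given by the sum of the two fundamental weights outside $M$, and let $\pi_\phi$ be
the Langlands quotient of $i_P^G(\tau_\phi\otimes\eta)$. Our main result,
Theorem~\ref{thm:main}, is an explicit unitary isomorphism
\[
  L^2(X)\simeq\int^{\oplus}_{\Phi_{\temp}(G_X)}\pi_\phi\;
  \frac{|\gamma^*(0,\phi,\Ad,\psi)|}{|S_\phi|}\,d\phi .
\]
In particular, the discrete series of $\GE_6\bs E_7$ are in bijection with the
discrete parameters of $\SO_7$. There is no restriction on $p$ or on the
ramification. Arthur packets for $E_6$ and $E_7$ have not been constructed, and we
do not construct them. In the split cases we show that $\pi_\phi$ is the
representation whose $L$-parameter is the one associated with $\Psi_\phi$, so that
it belongs to the packet of $\Psi_\phi$ by one of Arthur's defining requirements.

The method comes from Takanashi's work on formal degrees for $G_2$ \cite{Tak26},
which builds on \cite{Sha92,HII08,BP25}. He induces the regular representation of a
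corank two Levi subgroup of $E_6$, and evaluates a standard intertwining operator
on it in two ways: as an integral over an orbit, and through the Plancherel formula
of the Levi subgroup. Positivity then removes an unknown factor of modulus one. We
do the same with the regular representation replaced by $L^2$ of a homogeneous
space $Y$ of $M$. Three points are different.
\begin{itemize}
\item The operator is evaluated at $\eta$, away from the unitary axis, and no
residue is taken. The geometric side is the inner product of $L^2(X)$. This is a
local counterpart of the computation of periods of residual Eisenstein series by
Jacquet--Rallis \cite{JR92} and Jiang \cite{Jia98}.
\item The space for $E_7$ is first converted into a Shalika-type model, so that the
root system $F_4$ governs all three cases.
\item The comparison yields only a direct summand of $L^2(X)$. To show that it is
everything, we prove that a Radon transform is injective on square-integrable
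functions. For this we adapt root exchange \cite{GRS11}, the deformation of
Whittaker pairs \cite{GGS17}, and stable integrals \cite{LM15} to functions on $X$.
The argument is related to the unfolding of \cite[\S9.5]{SV17}.
\end{itemize}

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:notation} fixes notation and recalls two standard facts on
tempered representations.
\item Section~\ref{sec:spaces} describes the three spaces and the subgroup $P$.
\item Section~\ref{sec:conj} states the conjecture and the known Plancherel
formulas for $Y$.
\item Section~\ref{sec:two} contains the geometric and the spectral formula for the
intertwining operator.
\item Section~\ref{sec:radon} proves that the Radon transform is injective.
\item Section~\ref{sec:main} combines these results to prove the main theorem.
\end{itemize}

\section{Notation and assumptions}\label{sec:notation}

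\subsection{Local fields and groups}
Throughout, $F$ is a finite extension of $\mathbb{Q}_p$, $\psi$ is a nontrivial
character of $F$, and $L_F=W_F\times\SL_2(\C)$. An algebraic group over $F$ and its
group of $F$-points are denoted by the same letter, and the Lie algebra by the
corresponding gothic letter. The set of tempered $L$-parameters of a group $G'$ is
$\Phi_{\temp}(G')$.

Let $H\subset G$ be unimodular groups and $\chi$ a unitary character of $H$. Then
$L^2(H\bs G,\chi)$ is the space of functions with $f(hg)=\chi(h)f(g)$ that are
square-integrable on $H\bs G$. The group $G$ acts by right translation. A vector is
\emph{smooth} if it is fixed by a compact open subgroup. Smooth vectors are locally
constant functions, defined at every point.

\subsection{Tempered representations}
Let $P=MN$ be a parabolic subgroup of a reductive group $G$, with modulus
$\delta_P$. Normalized smooth induction is written $i_P^G$. Fix a special maximal
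compact subgroup $K_0$ in good position relative to $M$, and write
$g\in N\,m(g)K_0$ with $m(g)\in M$. Let $\Xi$ be the Harish-Chandra function of
$M$. A unitary representation of $M$ is \emph{tempered} if it is weakly contained
in $L^2(M)$.

\begin{proposition}[{\cite[Theorem 2]{CHH88}}]\label{prop:CHH}
For each compact open subgroup $K_M\subset M$ there is a constant $C$ such that
\[
 |\langle\tau(m)v,v'\rangle|\le C\,\Xi(m)\,\|v\|\,\|v'\|
\]
for all tempered unitary representations $\tau$ of $M$ and all $K_M$-fixed vectors
$v,v'$.
\end{proposition}

Suppose that $w\in G$ normalizes $M$ and conjugates $P$ to its opposite. Put
$m^w=wmw^{-1}$ and $\tau^w(m)=\tau(m^w)$.

\begin{proposition}[{\cite[Proposition IV.2.1]{Wal03}, \cite{Sil78}}]\label{prop:Langlands}
Let $\eta$ be a positive character of $M$ which is strictly dominant for $P$.
\begin{enumerate}
\item The integral $\int_N(\delta_P^{1/2}\eta\,\Xi)(m(wn))\,dn$ is finite.
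\item Let $\tau$ be irreducible and tempered. The operator
$J_w(\tau)\xi(g)=\int_N\xi(wng)\,dn$ on $i_P^G(\tau\otimes\eta)$ is nonzero. Its
image is isomorphic to the unique irreducible quotient of $i_P^G(\tau\otimes\eta)$.
This Langlands quotient determines $\tau$, and is not tempered if $P\ne G$.
\end{enumerate}
\end{proposition}

\subsection{The root system $F_4$}\label{sub:F4}
Let $H_0$ be the split group of type $F_4$, with split maximal torus $T_0$ and simple
roots $\alpha_1,\dots,\alpha_4$ numbered as in Bourbaki. Thus $\alpha_3,\alpha_4$ are
short. We abbreviate $\sum n_i\alpha_i$ to $n_1n_2n_3n_4$. Short roots are given length
$1$. Then the roots are exactly the elements of the root lattice of squared length
$1$ or $2$.

Let $A=\ker\alpha_3\cap\ker\alpha_4$, a split torus of rank two. Write $a,b$ for the
restrictions of $\alpha_1,\alpha_2$ to $A$. The positive roots, sorted by their
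restriction to $A$, are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|l|l}
 \text{restriction} & \text{long} & \text{short}\\ \hline
 0 & & 0010,\ 0001,\ 0011\\
 a & 1000 & \\
 b & 0100,\ 0120,\ 0122 & 0110,\ 0111,\ 0121\\
 a+b & 1100,\ 1120,\ 1122 & 1110,\ 1111,\ 1121\\
 a+2b & 1220,\ 1222,\ 1242 & 1221,\ 1231,\ 1232\\
 a+3b & 1342 & \\
 2a+3b & 2342 &
\end{array}
\end{equation}

\section{The spaces and their Levi varieties}\label{sec:spaces}

\subsection{The three cases}
Let $J$ be the split Albert algebra, with trace $\tr$ and nondegenerate form
$\tr(xy)$; see \cite{SpV00}. Then $H_0=\Aut(J)$. The nonzero weights of $T_0$ in $J$,
and in $V=\ker(\tr)$, are the short roots, each with multiplicity one. Recall that
$H^1(F,H_0)$ is trivial, by Kneser's theorem.

\smallskip\noindent
\emph{Cases $E_6$ and ${}^2E_6$.} Here $G$ is adjoint of type $E_6$. It is either
split, or quasi-split and split by a quadratic extension $E/F$. The group $H_0$ is the
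fixed group of the pinned involution, and $\fg=\fh_0\oplus\fs$ with $\fs\simeq V$. We
set $H=H_0$, $\chi=1$ and $X=H\bs G$. For uniformity we also set $\fj=\fr=0$,
$\kappa=0$ and $\ell_0=0$.

\smallskip\noindent
\emph{Case $E_7$.} Here $G$ is the split adjoint group of type $E_7$. The
Tits--Kantor--Koecher construction gives
\[
 \fg=\fs\oplus(\fh_0\oplus\fr)\oplus\fj ,
\]
where $\fs,\fr,\fj$ are copies of the $H_0$-module $J$. The bracket
$\fr\times\fj\to\fj$ is the Jordan product. There is a cocharacter $\kappa$ with
weights $-2,0,2$ on $\fs$, $\fh_0\oplus\fr$ and $\fj$. Its centralizer $L=\GE_6$ acts
on $\fj$ as the structure group of $J$. We set $X=L\bs G$. Let $\ell_0\in\fg^*$ be
$\tr$ on $\fj$ and zero on the other summands, and put
\[
 H=H_0\ltimes\exp\fj,\qquad \chi(h_0\exp z)=\psi(\tr z).
\]

\smallskip
In all cases $H$ is unimodular, $\fh=\fh_0\oplus\fj$, and
$\fg=\fh\oplus\fr\oplus\fs$. The form $\ell_0$ is $H_0$-invariant and vanishes on
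$[\fh,\fh]$. On unipotent subgroups of $H$ we have $\chi(\exp x)=\psi(\ell_0(x))$.

\begin{lemma}\label{lem:shalika}
In all cases, $L^2(X)\simeq L^2(H\bs G,\chi)$ as unitary representations of $G$.
\end{lemma}

\begin{proof}
Only the case $E_7$ needs an argument. Put $Q=L\exp\fj$. The unitary induction of
the trivial character from $L$ to $Q$ is $L^2(\fj)$. The Fourier transform carries it
to $L^2(\fj^*)$, on which $\exp\fj$ acts by multiplication by characters. The forms
$z\mapsto\tr(xz)$ with $x$ invertible make up an open subset of $\fj^*$ of full
measure. The stabilizer of $\tr$ in $L$ is $H_0$, and $H^1(F,H_0)=1$, so this subset
is a single $L$-orbit. Hence $L^2(\fj^*)$ is the unitary induction of $\chi$ from $H$
to $Q$. Now induce from $Q$ to $G$.
\end{proof}

Explicitly, the isomorphism sends $f\in C_c^\infty(L\bs G)$ to
$g\mapsto\int_{\fj}f(\exp(z)g)\psi(\tr z)^{-1}dz$, for a suitable $dz$. From now on we
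work with $L^2(H\bs G,\chi)$.

\subsection{The parabolic subgroup}
The weights of $T_0$ in $\fg$ are the roots of $H_0$ and $0$. Let $M$ be the
centralizer of $A$ in $G$. Let $P=MN$ be the parabolic subgroup for which $\fn$ is the
sum of the weight spaces of the positive roots that are nontrivial on $A$. Write
$P_H,M_H,N_H$ for the intersections with $H$. Then $P_H=M_HN_H$, and $\chi$ is trivial
on $N_H$ and on $A$.

Since $G$ is adjoint, the centre of $M$ is the torus $A$. Put $\ov M=M/A$ and
$\ov M_H=M_H/A$. By Hilbert's Theorem 90, these quotients may be taken on $F$-points.
In the cases of type $E_6$, the group $M$ has type $A_2\times A_2$, and the involution
exchanges the two factors. In the case $E_7$, the Jordan algebra $J^A$ is that of
$3\times3$ matrices, whose Tits--Kantor--Koecher algebra is $\mathfrak{sl}_6$. This
gives the following table.
\[
\begin{array}{c|c|c}
 \text{case} & \ov M & (\ov M_H,\chi)\\ \hline
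 E_6 & \PGL_3(F)\times\PGL_3(F) & \text{the diagonal}\\
 {}^2E_6 & \PGL_3(E) & \PGL_3(F)\\
 E_7 & \PGL_6(F) & \text{the Shalika subgroup and its character}
\end{array}
\]
We put $Y=M_H\bs M$ and $\cH=L^2(M_H\bs M,\chi)$, and write $r$ for the action of $M$
on $\cH$.

\begin{definition}
Let $\eta$ be the positive character of $M$ whose restriction to $A$ is
$|a|^5|b|^9$.
\end{definition}

\begin{lemma}\label{lem:eta}
\begin{enumerate}
\item The modulus character of $P_H$ is $\delta_{P_H}=\delta_P^{1/2}\eta$.
\item We have $\langle\eta,\beta^\vee\rangle=1$ for the two simple roots $\beta$ of
$G$ outside $M$. In particular $\eta$ is strictly dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\ov M_H$ has no nontrivial positive character, so it suffices to check (1)
on $A$. We use \eqref{eq:table}. The characters $a$, $a+3b$, $2a+3b$, with sum $4a+6b$,
occur once in $\fn_H$ and once in $\fn$. The characters $b$, $a+b$, $a+2b$, with sum
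$2a+4b$, occur six times in $\fh_0$ and three times in each copy of $V$ or $J$. Their
multiplicities in $(\fn_H,\fn)$ are therefore $(6,9)$ in type $E_6$ and $(9,15)$ in
type $E_7$. In both types, $\delta_{P_H}\delta_P^{-1/2}$ is given by
\[
 \tfrac12(4a+6b)+\tfrac32(2a+4b)=5a+9b .
\]

On $T_0$, the character $\eta$ is given by the weight that restricts to $5a+9b$ and is
orthogonal to $\alpha_3,\alpha_4$. This weight is
$5\alpha_1+9\alpha_2+12\alpha_3+6\alpha_4$, and it pairs to $1$ with $\alpha_1^\vee$
and with $\alpha_2^\vee$. The weight spaces of $\alpha_1,\alpha_2$ in $\fg$ are lines,
so they are root spaces of $G$, with the same coroots. As $G$ is simply laced,
$\langle\eta,\beta^\vee\rangle$ depends only on $\beta|_A$. The two simple roots
outside $M$ restrict to $a$ and $b$, which proves (2).
\end{proof}

We fix $w\in H_0$ representing the element $-1$ of the Weyl group of $T_0$. It
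normalizes $M$ and $M_H$, and conjugates $P$ to its opposite. Conjugation by $w$
inverts $\delta_P$ and $\eta$. The formula $(\iota v)(m)=v(m^w)$ defines a unitary
operator $\iota$ on $\cH$, and
\begin{equation}\label{eq:iota}
 \iota\circ r(m^w)=r(m)\circ\iota .
\end{equation}

\section{The Sakellaridis--Venkatesh conjecture}\label{sec:conj}

\subsection{The statement of the conjecture}
Let $G_X$ be $\PGL_3$, $\PU_3$ or $\SO_7$ in the cases $E_6$, ${}^2E_6$ and $E_7$
respectively. The conjecture is formulated for split groups, so in this subsection we
leave out the case ${}^2E_6$.

The group $\widehat G$ contains a commuting pair $\widehat G_X\times G_2(\C)$, where
$G_2(\C)$ is the automorphism group of the octonions. The torus $Z(\widehat M)^\circ$
is a maximal torus of $G_2(\C)$. The group $\widehat G_X$ sits in the derived group of
$\widehat M$ as $\Sp_6\subset\SL_6$, or as
$\{(g,{}^tg^{-1})\}\subset\SL_3\times\SL_3$. The morphism
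$\widehat G_X\times\SL_2(\C)\to\widehat G$ attached to $X$ in \cite{SV17,KS17} is given
by the principal $\SL_2$ of $G_2(\C)$, which is principal in a Levi subgroup of type
$D_4$. For $\phi\in\Phi_{\temp}(G_X)$, let
$\Psi_\phi\colon L_F\times\SL_2(\C)\to\widehat G$ be the resulting Arthur parameter.

\begin{conjecture}[{\cite[Conjecture 16.2.2]{SV17}}]\label{conj:SV}
There is an isomorphism
$L^2(X)\simeq\int^\oplus_{\Phi_{\temp}(G_X)}\cH_\phi\,d\phi$, where $d\phi$ is in the
natural measure class. For almost every $\phi$, the representation $\cH_\phi$ is a
multiplicity-free sum of members of the Arthur packet of $\Psi_\phi$.
\end{conjecture}

\begin{remark}\label{rem:packet}
The Arthur packet of $\Psi$ is required to contain the $L$-packet of the parameter
\[
 x\longmapsto\Psi\bigl(x,\mathrm{diag}(|x|^{1/2},|x|^{-1/2})\bigr);
\]
see \cite[\S6]{Art89}. For $\Psi=\Psi_\phi$, this $L$-packet is defined
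unconditionally, by the Langlands classification and the local Langlands
correspondence for $\ov M$. We will show that $\cH_\phi$ is its unique member. So the
conjecture holds for every construction of Arthur packets that meets this
requirement.
\end{remark}

\subsection{The conjecture for the Levi varieties}
For $\phi\in\Phi_{\temp}(G_X)$, define an irreducible tempered representation
$\tau_\phi$ of $\ov M$ as follows.
\begin{itemize}
\item In the case $E_6$, it is $\sigma\boxtimes\sigma^\vee$, where $\sigma$ has
parameter $\phi$.
\item In the case ${}^2E_6$, it is the representation with parameter $\phi|_{L_E}$.
\item In the case $E_7$, it is the representation with parameter
$L_F\xrightarrow{\phi}\Sp_6(\C)\subset\SL_6(\C)$.
\end{itemize}
In each case the map $\phi\mapsto\tau_\phi$ is injective.

\begin{theorem}[Harish-Chandra, Beuzart-Plessis, Duhamel]\label{thm:levi}
There is a unitary isomorphism
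\[
 \cH\simeq\int^\oplus_{\Phi_{\temp}(G_X)}\tau_\phi\,d\mu(\phi),\qquad
 d\mu(\phi)=\mathrm{const}\cdot
 \frac{|\gamma^*(0,\phi,\Ad,\psi)|}{|S_\phi|}\,d\phi .
\]
The measure $\mu$ is in the natural class, and its atoms are the discrete parameters.
\end{theorem}

In the case $E_6$ this is the Plancherel formula for $\PGL_3$; see \cite{Wal03} and
\cite[\S2.13]{BP21}. In the case ${}^2E_6$ it is the part of
\cite[Theorems 1 and 2]{BP21}, for $n=3$, on which the compact group
$E^\times/F^\times$ acts trivially. In the case $E_7$ it is
\cite[Th\'eor\`emes 1.2 and 1.3]{Duh19}, for $n=3$. These references give the
isomorphism explicitly, and we fix it. They also define the regularized factor
$\gamma^*$, the integer $|S_\phi|$ and the measure $d\phi$, which our proofs do not
use.

\begin{lemma}\label{lem:tempered}
The representation $L^2(M_H\bs M)$, formed with the trivial character, is tempered.
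\end{lemma}

\begin{proof}
In type $E_6$ this is part of Theorem~\ref{thm:levi}. In type $E_7$, the Shalika
subgroup contains the unipotent radical of the parabolic subgroup of type $(3,3)$. So
$L^2(M_H\bs M)$ is unitarily induced from the representation $L^2(\GL_3(F))$ of
$\GL_3(F)\times\GL_3(F)$. The latter is tempered, and unitary parabolic induction
preserves temperedness.
\end{proof}

\subsection{The expected representations}

\begin{definition}
For $\phi\in\Phi_{\temp}(G_X)$, let $\pi_\phi$ be the Langlands quotient of
$i_P^G(\tau_\phi\otimes\eta)$.
\end{definition}

The representations $\pi_\phi$ are pairwise non-isomorphic, by
Proposition~\ref{prop:Langlands}.

\begin{lemma}\label{lem:parameter}
If $G$ is split, then $\pi_\phi$ is the unique member of the $L$-packet attached to
$\Psi_\phi$ in Remark~\ref{rem:packet}.
\end{lemma}

\begin{proof}
The parameter in question is $\phi(x)|x|^{\rho^\vee}$, where $\rho^\vee$ is half the
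sum of the positive coroots of $G_2(\C)$. The simple roots of $G_2(\C)$ are the
restrictions to $Z(\widehat M)^\circ$ of the two simple roots of $\widehat G$ outside
$\widehat M$, and both take the value $1$ on $\rho^\vee$. By Lemma~\ref{lem:eta}(2),
$|x|^{\rho^\vee}$ is the parameter of $\eta$. Viewed in $\widehat M$, the parameter
$\phi$ is that of $\tau_\phi$. Finally, the $L$-packets of $\ov M$ are singletons.
\end{proof}

\section{Two formulas for the intertwining operator}\label{sec:two}

\subsection{Preparatory computations}
Put $\cI^\pm=i_P^G(\cH\otimes\eta^{\pm1})$. Evaluating at $1\in M$, we regard an
element of $\cI^\pm$ as a smooth function $\xi\colon N\bs G\to\C$ such that, for every
$g\in G$, the function
\[
 \xi_g(m)=(\delta_P^{1/2}\eta^{\pm1})(m)^{-1}\xi(mg)
\]
belongs to $\cH$. The pairing
\[
 (\xi,\xi')=\int_{K_0}\langle\xi_k,\xi'_k\rangle\,dk,
 \qquad \xi\in\cI^+,\ \xi'\in\cI^-,
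\]
is $G$-invariant and nondegenerate. The norm
$\|\xi\|^2=\int_{K_0}\|\xi_k\|^2dk$ makes $(\cI^\pm)^K$ a Hilbert space, for each
compact open subgroup $K$.

For $\xi\in\cI^+$ and smooth $f\in L^2(H\bs G,\chi)$, consider the integrals
\[
 \cJ\xi(g)=\int_N\xi(wng)\,dn,\qquad
 \cP\xi(g)=\int_{N_H}\xi(wng)\,dn,\qquad
 \cR f(g)=\int_{N_H\bs N}f(ng)\,dn .
\]
The measure on $N_H\bs N$ is the quotient measure. We call $\cR$ the \emph{Radon
transform}. The change of variables $n\mapsto mnm^{-1}$ gives, whenever the integrals
converge absolutely or the integrands are non-negative,
\begin{equation}\label{eq:Jvector}
 (\cJ\xi)_g=\iota\int_N\xi_{wng}\,dn .
\end{equation}
Here the left side is formed with $\eta^{-1}$. So $\cJ$ is the standard intertwining
operator of $\cI^+$ attached to $w$, followed by $\iota$.

The map $n\mapsto P_Hwn$ identifies $N_H$ with a Zariski dense open subset of
$P_H\bs H$; see \cite[Proposition 2.1.8]{CGP15}. By Lemma~\ref{lem:eta}(1), the
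function $h\mapsto\chi(h)^{-1}\xi(hg)$ on $H$ transforms under $P_H$ by $\delta_{P_H}$.
Hence
\[
 \cP\xi(g)=\int_{P_H\bs H}\chi(h)^{-1}\xi(hg)\,dh ,
\]
and so $\cP\xi(hg)=\chi(h)\cP\xi(g)$ for $h\in H$.

Let $\varphi\ge0$ be a measurable function on $G$ with
$\varphi(pg)=\delta_{P_H}(p)\varphi(g)$ for $p\in P_H$. The invariant integral over
$P_H\bs G$ can be computed in stages, through $H$ or through $P$. We normalize the
measure on $H\bs G$ so that the two results agree:
\begin{equation}\label{eq:stages}
 \int_{H\bs G}\int_{N_H}\varphi(wng)\,dn\,dg
 =\int_{K_0}\int_{Y}\int_{N_H\bs N}\varphi(nmk)\,\delta_P(m)^{-1}dn\,dm\,dk .
\end{equation}

\subsection{The two formulas}

\begin{theorem}[Geometric formula]\label{thm:geometric}
The integrals $\cJ\xi(g)$, $\cP\xi(g)$ and $\cR f(g)$ converge absolutely for every
$g$. For each compact open subgroup $K$, they define bounded operators
\[
 (\cI^+)^K\xrightarrow{\ \cP\ }L^2(H\bs G,\chi)^K\xrightarrow{\ \cR\ }(\cI^-)^K .
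\]
We have $\langle\cP\xi,f\rangle=(\xi,\cR f)$ and $\cR\cP=\cJ$. In particular,
\[
 (\xi,\cJ\xi')=\langle\cP\xi,\cP\xi'\rangle\qquad(\xi,\xi'\in\cI^+).
\]
\end{theorem}

By Theorem~\ref{thm:levi}, an element $\xi\in\cI^\pm$ has components
$\xi_\phi\in i_P^G(\tau_\phi\otimes\eta^{\pm1})$, defined for almost every $\phi$.

\begin{theorem}[Spectral formula]\label{thm:spectral}
For almost every $\phi$ there is an intertwining operator
\[
 \cJ_\phi\colon i_P^G(\tau_\phi\otimes\eta)\to i_P^G(\tau_\phi\otimes\eta^{-1})
\]
with the following properties.
\begin{enumerate}
\item It is $J_w(\tau_\phi)$ followed by a unitary isomorphism
$\tau_\phi^w\simeq\tau_\phi$.
\item The form $B_\phi(u,u')=(u,\cJ_\phi u')$ descends to an invariant inner product
on $\pi_\phi$.
\item For $\xi,\xi'\in\cI^+$ we have $(\cJ\xi)_\phi=\cJ_\phi\xi_\phi$ almost
everywhere, and
\[
 (\xi,\cJ\xi')=\int B_\phi(\xi_\phi,\xi'_\phi)\,d\mu(\phi).
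\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the geometric formula}
We may assume that $K$ is normal in $K_0$. First replace $\chi$ by the trivial
character, and let $\xi\ge0$ be $K$-fixed. All integrals then make sense in
$[0,\infty]$, and $\cR\cP\xi=\cJ\xi$ by Tonelli's theorem. Apply \eqref{eq:stages} to
$\varphi=\xi\cdot\cP\xi$ and use \eqref{eq:Jvector}. This gives
\[
 \|\cP\xi\|^2=\int_{K_0}\int_N\langle\iota^{-1}\xi_k,\xi_{wnk}\rangle\,dn\,dk .
\]
Write $wn\in N\,m(wn)k'$ with $k'\in K_0$. Then
\[
 \xi_{wnk}=(\delta_P^{1/2}\eta)(m(wn))\;r(m(wn))\,\xi_{k'k}.
\]
The vectors $\xi_k$ and $\iota^{-1}\xi_k$, for $k\in K_0$, are fixed by a compact open
subgroup of $M$ that depends only on $K$. Their norms are at most
$[K_0:K]^{1/2}\mathrm{vol}(K_0)^{-1/2}\|\xi\|$. By Lemma~\ref{lem:tempered} and
Propositions~\ref{prop:CHH} and~\ref{prop:Langlands}(1),
\[
 \|\cP\xi\|^2\le C'\|\xi\|^2\int_N(\delta_P^{1/2}\eta\,\Xi)(m(wn))\,dn
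 \le C_K^2\|\xi\|^2 .
\]
As $\cP\xi$ is right $K$-invariant, it is finite at every point.

Next let $f\ge0$ be a $K$-fixed vector in $L^2(H\bs G)$. Applying \eqref{eq:stages} to
$\varphi=\xi f$ gives
\[
 (\xi,\cR f)=\langle\cP\xi,f\rangle\le C_K\|\xi\|\,\|f\| .
\]
This holds for every $K$-fixed $\xi\ge0$, and $\cR f$ is right $K$-invariant. So $\cR f$
is finite at every point, and $\|\cR f\|\le C_K\|f\|$.

Now return to the character $\chi$ and to general $\xi$ and $f$. The estimates above,
applied to $|\xi|$ and $|f|$, give absolute convergence and boundedness. The identities
follow from \eqref{eq:stages} and Fubini's theorem. \qed

\subsection{Proof of the spectral formula}
Put $(J_w\xi)(g)=\int_N\xi_{wng}\,dn$, so that $\cJ=\iota J_w$ by \eqref{eq:Jvector}.
The estimate of Proposition~\ref{prop:CHH} holds for each $\tau_\phi$, with the same
constant. So we may exchange the integrals over $N$ and over $\phi$, and we obtain
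$(J_w\xi)_\phi=J_w(\tau_\phi)\xi_\phi$ almost everywhere.

For a Borel subset $\Omega$ of the unitary dual of $\ov M$, let $e_\Omega$ be the
corresponding spectral projection of $\cH$. It acts on $\cI^\pm$, commutes with $J_w$,
and is self-adjoint for the pairing. By \eqref{eq:iota},
$\iota e_\Omega=e_{\Omega^w}\iota$. Choose a countable $\mathbb{Q}(i)$-subspace
$\mathcal D\subset\cI^+$ which is dense in $(\cI^+)^K$ for each $K$ in a countable basis
of compact open subgroups. For almost every $\phi$ and each such $K$, the components of
the elements of $\mathcal D^K$ are dense in the finite-dimensional space
$i_P^G(\tau_\phi\otimes\eta)^K$.

We claim that $\tau_\phi^w\simeq\tau_\phi$ for almost every $\phi$. Suppose that
$\Omega\cap\Omega^w=\emptyset$, and let $\xi\in e_\Omega\mathcal D$. Then
$\cJ\xi=e_{\Omega^w}\cJ\xi$, so Theorem~\ref{thm:geometric} gives
\[
 \|\cP\xi\|^2=(\xi,\cJ\xi)=0 .
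\]
Hence $\cJ\xi=\cR\cP\xi=0$. It follows that $J_w(\tau_\phi)=0$ for almost every $\phi$
with $\tau_\phi\in\Omega$. By Proposition~\ref{prop:Langlands}(2), this set of $\phi$ is
null. Now $\tau\mapsto\tau^w$ is a Borel involution of a standard Borel space. So
$\{\tau:\tau^w\not\simeq\tau\}$ is a countable union of such sets $\Omega$, and the claim
follows.

Consequently $\iota$ commutes with every $e_\Omega$. It is therefore the direct integral
of unitary operators $\iota_\phi$ on the spaces $\tau_\phi$. By \eqref{eq:iota}, almost
every $\iota_\phi$ intertwines $\tau_\phi^w$ with $\tau_\phi$. Put
$\cJ_\phi=\iota_\phi J_w(\tau_\phi)$. This gives (1) and (3).

For $\xi\in\mathcal D$ and every $\Omega$, part (3) and Theorem~\ref{thm:geometric} give
\[
 \int_{\tau_\phi\in\Omega}B_\phi(\xi_\phi,\xi_\phi)\,d\mu(\phi)
 =\|\cP e_\Omega\xi\|^2\ge0 .
\]
Thus $B_\phi$ is positive semidefinite, and hence Hermitian, for almost every $\phi$. Its
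radical is $\ker\cJ_\phi$, and the quotient by this kernel is $\pi_\phi$. This proves (2).
\qed

\section{Injectivity of the Radon transform}\label{sec:radon}

\begin{theorem}\label{thm:radon}
If $f\in L^2(H\bs G,\chi)$ is smooth and $\cR f=0$, then $f=0$.
\end{theorem}

For the whole section we fix such an $f$, and a compact open subgroup $K$ fixing it. Let
$\Omega_1\subset\Omega_2\subset\cdots$ be compact open right $K$-invariant subsets
exhausting $H\bs G$, and put $f_j=f\cdot1_{\Omega_j}$. We will join $\cR f_j$ to $f_j$ by
a chain of Fourier coefficients. Some of these coefficients need not converge for $f$
itself, which is why we work with the sequence $(f_j)$.

\subsection{Fourier coefficients}
Put $(c,\vartheta)=(1,1)$ in type $E_6$, and $(c,\vartheta)=(2,\tfrac32)$ in type $E_7$. We
write an element $Z\in X_*(T_0)\otimes\R$ as $(z_1,z_2,z_3,z_4)$, where $z_i=\alpha_i(Z)$.
It defines a grading of $\fg$ by the eigenvalues of $\kappa+cZ$, which we call
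\emph{$Z$-degrees}. The summands $\fh_0,\fj,\fr,\fs$ are graded. The degrees of their
$\gamma$-weight spaces are
\[
 \fh_{0,\gamma},\ \fr_\gamma:\ c\gamma(Z),\qquad
 \fj_\gamma:\ 2+c\gamma(Z),\qquad
 \fs_\gamma:\ 2+c(\gamma(Z)-2).
\]
In particular, $\fs_\gamma$ has degree $2$ when $\gamma(Z)=2$, and degree $1$ when
$\gamma(Z)=\vartheta$. Let $\fu_Z$ be the sum of the spaces of degree $>1$, and put
$U_Z=\exp\fu_Z$.

We extend elements $y\in\fs^*$ by zero on $\fh\oplus\fr$. A pair $(Z,y)$ is
\emph{admissible} if $y$ vanishes on $\fs_\gamma$ whenever $\gamma(Z)>2$. Then
$\ell=\ell_0+y$ vanishes in degrees $>2$. Hence $\psi_y(\exp x)=\psi(\ell(x))$ is a
character of $U_Z$, and it agrees with $\chi$ on $U_Z\cap H$. Put
\[
 W_{Z,y}f_j(g)=\int_{U_Z\cap H\bs U_Z}f_j(ug)\,\psi_y(u)^{-1}du .
\]
The group $H$ has no nontrivial algebraic character, so $H\bs G$ is quasi-affine. Orbits of
unipotent groups in it are therefore closed, and the integrand has compact support.

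\begin{definition}
An admissible pair $(Z,y)$ is \emph{null} if $W_{Z,y}f_j(g)\to0$ as $j\to\infty$, for every
$g\in G$.
\end{definition}

Suppose that $d\in H_0$ carries the $Z$-grading to the $Z'$-grading. Since $f_j$ is left
$H_0$-invariant,
\begin{equation}\label{eq:conj}
 W_{Z',dy}f_j(dg)=\lambda(d)\,W_{Z,y}f_j(g)
\end{equation}
for a constant $\lambda(d)>0$. If $Z'=Z$, then $\lambda$ is a character, so it is trivial on
compact subgroups. In particular, $(Z,y)$ is null if and only if $(Z',dy)$ is null.

\subsection{Root exchange}\label{sub:exchange}
Let $(Z,y)$ and $(Z',y)$ be admissible. Assume that $Z'$ is so close to $Z$ that every weight
space of $Z$-degree $>1$ (resp.\ $<1$) has $Z'$-degree $>1$ (resp.\ $<1$). Then
$\fu_{Z'}=\fu_Z\oplus\fe$, where $\fe$ is a sum of weight spaces of $Z$-degree $1$. The group
$U_Z$ is normal in $U_{Z'}$, with quotient the vector group $\fe$. Put
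$\fv=\fe/(\fe\cap\fh)$.

Let $\fh_1\subset\fh$ be the subspace of $Z$-degree $1$. For $x\in\fh_1$, the element
$\exp x\in H$ normalizes $U_Z$ and fixes $\psi_y$. Therefore
\begin{equation}\label{eq:h1}
 W_{Z,y}f_j(\exp(x)g)=\chi(\exp x)\,W_{Z,y}f_j(g).
\end{equation}
It follows that the function $u\mapsto W_{Z,y}f_j(ug)\psi_y(u)^{-1}$ on $U_{Z'}$ descends to a
function $\varphi_{j,g}$ on $\fv$. Since $f_j$ is $K$-fixed, $\varphi_{j,g}$ is invariant under
a lattice in $\fv$ that does not depend on $j$. Let $y'\in\fs^*$ be supported on $\fe\cap\fs$,
that is, let it vanish on all other weight spaces. Integrating in stages gives
\begin{equation}\label{eq:fourier}
 W_{Z',y+y'}f_j(g)=\int_{\fv}\varphi_{j,g}(v)\,\psi(y'(v))^{-1}dv .
\end{equation}

Let $y^Z$ be the component of $y$ supported in $Z$-degree $2$. For $y''\in\fs^*$, put
\[
 \fs(y'')=\{s\in\fs: y''([\fh_0,s])=0\}.
\]

\begin{lemma}\label{lem:exchange}
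If $\fe\cap\fs(y^Z)=0$, then $(Z,y)$ is null if and only if $(Z',y)$ is null.
\end{lemma}

\begin{proof}
We first show that the pairing $\fv\times\fh_1\to F$ given by $(v,x)\mapsto\ell([v,x])$ has
trivial left kernel. It is well defined because $\ell$ vanishes on $[\fh,\fh]$. Suppose that
$v=v_\fr+v_\fs\in\fe$, with $v_\fr\in\fr$ and $v_\fs\in\fs$, pairs to zero with $\fh_1$. By
homogeneity, $\ell_0+y^Z$ vanishes on $[v,\fh]$. Take $z\in\fj$. As
$[\fs,\fj]\subset\fh_0\oplus\fr$, the value of this form on $[v,z]$ is $\tr(v_\fr z)$. Hence
$v_\fr=0$. Testing against $\fh_0$ then gives $v_\fs\in\fe\cap\fs(y^Z)=0$.

For $v\in\fe$ and $x\in\fh_1$, the commutator $\exp(v)\exp(x)\exp(-v)\exp(-x)$ is the
exponential of $[v,x]$ plus terms of degree $\ge3$. Together with \eqref{eq:h1}, this gives
\begin{equation}\label{eq:star}
 \varphi_{j,\exp(x)g}(v)=\chi(\exp x)\,\psi(\ell([v,x]))\,\varphi_{j,g}(v).
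\end{equation}
Take $x$ in a lattice so small that $\exp x\in gKg^{-1}\cap\ker\chi$. The left side is then
$\varphi_{j,g}(v)$. By the first paragraph, $\varphi_{j,g}$ is supported in a compact set
independent of $j$. So, for fixed $g$, all the $\varphi_{j,g}$ lie in one finite-dimensional
space of functions on $\fv$.

By the first paragraph again, every character of $\fv$ has the form $\psi(\ell([\,\cdot\,,x]))$.
By \eqref{eq:fourier} and \eqref{eq:star}, the pair $(Z',y)$ is null if and only if the Fourier
transforms of the $\varphi_{j,g}$ tend to zero pointwise, for every $g$. The pair $(Z,y)$ is null
if and only if the $\varphi_{j,g}$ themselves tend to zero pointwise, for every $g$. In a
finite-dimensional space these conditions are equivalent.
\end{proof}

\begin{corollary}\label{cor:constant}
Let $Z$ run over an interval on which $(Z,y)$ is admissible and $\fu_Z\cap\fs$ is constant. If one
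of the pairs $(Z,y)$ is null, then all of them are.
\end{corollary}

\begin{proof}
For nearby points of the interval we have $\fe\cap\fs=0$. So being null is a locally constant
property.
\end{proof}

Fix nonzero forms $y_3,y_4\in\fs^*$ supported on $\fs_{\alpha_3}$ and $\fs_{\alpha_4}$
respectively.

\begin{corollary}\label{cor:regular}
If $(Z,y_3+y_4)$ is null for one $Z$ with $z_3=z_4=2$, then it is null for every such $Z$.
\end{corollary}

\begin{proof}
Put $y=y_3+y_4$, so that $y^Z=y$ for all these $Z$. We claim that $\fs(y)\subset\fs\cap\fm$. The
$Z$-degrees on $\fs\cap\fm$ are even integers. So the claim shows that Lemma~\ref{lem:exchange}
applies at every point, and the corollary follows by connectedness.

Let $s=\sum s_\gamma\in\fs(y)$, and let $\gamma$ be a short root that is nontrivial on $A$. The
integers $\langle\gamma,\alpha_3^\vee\rangle$ and $\langle\gamma,\alpha_4^\vee\rangle$ lie in
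$\{-1,0,1\}$. They are not both $-1$, since $\gamma\ne-\alpha_3-\alpha_4$. Write
$\{\alpha_3,\alpha_4\}=\{\alpha,\alpha'\}$ with $\langle\gamma,\alpha^\vee\rangle\ge0$. Then
$\delta=\alpha-\gamma$ has squared length $1$ or $2$, so it is a root. Let $x_\delta\in\fh_0$ be a
root vector. The only components of $s$ that can contribute to $y([x_\delta,s])$ have weights
$\gamma$ and $\gamma+\alpha'-\alpha$. But
\[
 |\gamma+\alpha'-\alpha|^2
 =4+\langle\gamma,\alpha'^\vee\rangle-\langle\gamma,\alpha^\vee\rangle\ge2 ,
\]
so the second is not a weight of $\fs$. Hence $[x_\delta,s_\gamma]=0$ in the line $\fs_\alpha$.
Since $\langle\gamma,\delta^\vee\rangle<0$, the operator $x_\delta$ is injective on $\fs_\gamma$.
Thus $s_\gamma=0$, which proves the claim.
\end{proof}

\subsection{Adding and removing a character}

\begin{definition}
A \emph{rising segment} is an affine family $(Z_t)_{0\le t\le2}$ together with a set $\Gamma$ of
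short roots, such that:
\begin{itemize}
\item $\gamma(Z_t)=t$ for $\gamma\in\Gamma$;
\item every other short root $\gamma$ satisfies either $\gamma(Z_t)\le0$ for all $t$, or
$\gamma(Z_t)\ge2$ for all $t$.
\end{itemize}
We put $\fs_\Gamma=\bigoplus_{\gamma\in\Gamma}\fs_\gamma$, and regard $\fs_\Gamma^*$ as the space of
forms supported on $\fs_\Gamma$.
\end{definition}

\begin{lemma}\label{lem:rising}
Consider a rising segment. Let $y\in\fs^*$ be supported on roots $\gamma$ with $\gamma(Z_t)=2$ for
all $t$.
\begin{enumerate}
\item Let $y'\in\fs_\Gamma^*$. Let $D\subset H_0$ be an algebraic subgroup that preserves all the
$Z_t$-gradings and fixes $y$, and assume that $Dy'$ is open in $\fs_\Gamma^*$. If $(Z_0,y)$ is null,
then $(Z_2,y+y')$ is null.
\item Assume that $\int_{U_{Z_t}\cap H\bs U_{Z_t}}|f(ug)|\,du<\infty$ for all $g$ and all
$t\in(\vartheta,2)$. If $(Z_2,y+y')$ is null for all $y'$ in a dense subset of $\fs_\Gamma^*$, then
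$(Z_0,y)$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\fu_{Z_t}\cap\fs$ is constant on $[0,\vartheta]$ and on $(\vartheta,2]$. By
Corollary~\ref{cor:constant}, we may replace $Z_0$ by $Z=Z_\vartheta$, and $Z_2$ by $Z'=Z_t$ with $t$
slightly larger than $\vartheta$. We use the notation of Section~\ref{sub:exchange}. No weight of
$\fr$ takes the value $\frac12$ on $Z$, so $\fe\cap\fr=0$. Hence $\fv=\fs_\Gamma$.

(1) Let $D_0$ be a compact open subgroup of $D\cap gKg^{-1}$. By \eqref{eq:conj}, each $\varphi_{j,g}$
is $D_0$-invariant. So its Fourier transform is constant on $D_0y'$. This orbit is open, so it contains
$y'+\Lambda$ for a lattice $\Lambda$ independent of $j$. Average \eqref{eq:fourier} over $y'+\Lambda$.
We find that the integral in \eqref{eq:fourier} may be restricted to the dual lattice of $\Lambda$. It
is then a fixed finite linear combination of values of $\varphi_{j,g}$, and these tend to $0$.

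(2) Define $\varphi_g$ in the same way as $\varphi_{j,g}$, but with $f$ in place of $f_j$. By the
assumption, Fubini's theorem and the $K$-invariance of $|f|$, the integrals defining $\varphi_g$ converge
absolutely at every point, and $\varphi_g\in L^1(\fv)$. By dominated convergence,
$\varphi_{j,g}\to\varphi_g$ pointwise and in $L^1(\fv)$. By \eqref{eq:fourier}, the Fourier transform of
$\varphi_g$ vanishes on a dense set. It is continuous, so it vanishes identically. As $\varphi_g$ is locally
constant, $\varphi_g=0$. Hence $W_{Z,y}f_j(g)=\varphi_{j,g}(0)\to0$.
\end{proof}

For $i=1,2$, let $\fn_i\subset\fn$ be the sum of the weight spaces of the roots $n_1n_2n_3n_4$ with
$n_i\ge1$. The group $N_i=\exp\fn_i$ is normal in $N$.

\begin{lemma}\label{lem:converge}
The convergence assumption of Lemma~\ref{lem:rising}(2) holds for the families $Z_t=(t,0,0,0)$ and
$Z_t=(2-t,t,0,0)$.
\end{lemma}

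\begin{proof}
Let $\vartheta<t<2$. By \eqref{eq:table} and the list of degrees, the space $\fu_{Z_t}$ is
$\fn_1\oplus\fj_{n_1=0}$ for the first family, and $\fn_2\oplus(\fj\cap\fm)$ for the second. The second
summand lies in $\fh$ and normalizes the first. So the domain of integration is
\[
 N_i\cap H\bs N_i=N_H\bs N_HN_i .
\]
Let $I(g)\in[0,\infty]$ be the integral of $|f(ug)|$ over this domain. By Theorem~\ref{thm:geometric},
\[
 \int_{N_HN_i\bs N}I(ng)\,dn=\int_{N_H\bs N}|f(ng)|\,dn<\infty .
\]
Since $I$ is right $K$-invariant, $I(g)$ is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radon}}
All assertions below about rising segments can be read off from \eqref{eq:table}.

\smallskip\noindent
\emph{Step 1.} For $Z=(2,2,0,0)$ we have $\fu_Z=\fn\oplus(\fj\cap\fm)$, so $W_{Z,0}=\cR$. By dominated
convergence, $\cR f_j(g)\to\cR f(g)=0$. Thus $((2,2,0,0),0)$ is null.

\smallskip\noindent
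\emph{Step 2.} The family $(2,2,t,0)$ is rising, with $\Gamma=\{0010,0011\}$. The group $\SL_2$ attached to
$\alpha_4$ is transitive on $\fs_\Gamma^*\setminus\{0\}$. By Lemma~\ref{lem:rising}(1), the pair
$((2,2,2,0),y_3)$ is null.

The family $(2,2,2,t)$ is rising, with $\Gamma=\{0001\}$. The torus $\ker\alpha_3$ fixes $y_3$, and the orbit
of $y_4$ under it is open. So $((2,2,2,2),y_3+y_4)$ is null. By Corollary~\ref{cor:regular}, the pair
$(Z,y_3+y_4)$ is null for every $Z$ with $z_3=z_4=2$.

\smallskip\noindent
\emph{Step 3.} The short roots $\gamma_1=1121$ and $\gamma_2=0110$ make an angle $2\pi/3$, since their sum
$1231$ is a short root. The Weyl group is transitive on such ordered pairs. Indeed, it is transitive on short
roots, and in the usual coordinates the stabilizer of $(0,0,0,1)$ permutes the eight roots
$\frac12(\pm1,\pm1,\pm1,-1)$ transitively. So there is $w'$ in the normalizer of $T_0$ with
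$w'\alpha_3=\gamma_1$ and $w'\alpha_4=\gamma_2$.

Both $\gamma_1$ and $\gamma_2$ take the value $2$ on $Z=(0,2,0,0)$. Apply Step 2 to $w'^{-1}Z$, and use
\eqref{eq:conj}. We find that $((0,2,0,0),w'y_3+w'y_4)$ is null.

Let $\fs_b$ and $\fs_{a+b}$ be the $A$-weight spaces in $\fs$. The group $\SL_3$ attached to $\alpha_3,\alpha_4$
centralizes $A$. It acts on $\fs_b$ by an irreducible representation of dimension three, and a root vector for
$\alpha_1$ gives an $\SL_3$-isomorphism $\fs_b\simeq\fs_{a+b}$. Under this identification
$w'y_3\in\fs_{a+b}^*$ and $w'y_4\in\fs_b^*$ are linearly independent, because $\gamma_1\ne\gamma_2+\alpha_1$.
The group $\SL_3(F)$ is transitive on ordered pairs of independent vectors in $F^3$. So $((0,2,0,0),y+y')$ is
null whenever $y\in\fs_{a+b}^*$ and $y'\in\fs_b^*$ are linearly independent.

\smallskip\noindent
\emph{Step 4.} The family $(2-t,t,0,0)$ is rising, with $\fs_\Gamma=\fs_b$, and $a+b$ takes the value $2$ along
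it. Fix a nonzero $y\in\fs_{a+b}^*$. The forms $y'$ independent of $y$ are dense in $\fs_b^*$. By
Lemmas~\ref{lem:rising}(2) and~\ref{lem:converge}, the pair $((2,0,0,0),y)$ is null.

\smallskip\noindent
\emph{Step 5.} The family $(t,0,0,0)$ is rising, and $\Gamma$ consists of the six short roots with $n_1=1$. The
group $\Sp_6$ attached to $\alpha_2,\alpha_3,\alpha_4$ preserves these gradings. It acts on $\fs_\Gamma$ by its
standard representation, so it is transitive on $\fs_\Gamma^*\setminus\{0\}$. By Step 4 and \eqref{eq:conj}, the
pair $((2,0,0,0),y')$ is null for every nonzero $y'\in\fs_\Gamma^*$. By Lemmas~\ref{lem:rising}(2)
and~\ref{lem:converge}, the pair $(0,0)$ is null.

\smallskip
For $Z=0$ we have $U_Z=\exp\fj\subset H$, so $W_{0,0}f_j=f_j$. Therefore $f(g)=\lim_jf_j(g)=0$ for every $g$.
\qed

\section{The Plancherel formula for $X$}\label{sec:main}

For almost every $\phi$, we give $\pi_\phi$ the inner product $B_\phi$ of Theorem~\ref{thm:spectral}, and use the
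same symbol for its completion. Let $[\xi_\phi]$ denote the image of $\xi_\phi$ in $\pi_\phi$.

\begin{theorem}\label{thm:main}
Let $X$ be one of $\GE_6\bs E_7$, $F_4\bs E_6$ and $F_4\bs{}^2E_6$, and let $\mu$ be the measure of
Theorem~\ref{thm:levi}.
\begin{enumerate}
\item The rule $\cP\xi\mapsto([\xi_\phi])_\phi$ extends to an isomorphism of unitary representations
\[
 L^2(X)\simeq L^2(H\bs G,\chi)\xrightarrow{\ \sim\ }
 \int^\oplus_{\Phi_{\temp}(G_X)}\pi_\phi\,d\mu(\phi).
\]
In particular, $L^2(X)$ is multiplicity free.
\item Let $f\in L^2(H\bs G,\chi)$ be smooth. For almost every $\phi$, the component $(\cR f)_\phi$ lies in the
image of $\cJ_\phi$, and
\[
 \|f\|^2=\int_{\Phi_{\temp}(G_X)}
 \bigl(\cJ_\phi^{-1}(\cR f)_\phi,\ (\cR f)_\phi\bigr)\,d\mu(\phi).
\]
Here $\cJ_\phi^{-1}(\cR f)_\phi$ denotes any preimage.
\item For the two split spaces, Conjecture~\ref{conj:SV} holds in the sense of Remark~\ref{rem:packet}, with
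$\cH_\phi=\pi_\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing Theorems~\ref{thm:geometric} and~\ref{thm:spectral}, we obtain
\[
 \langle\cP\xi,\cP\xi'\rangle=(\xi,\cJ\xi')=\int B_\phi(\xi_\phi,\xi'_\phi)\,d\mu(\phi).
\]
So the rule in (1) is well defined, $G$-equivariant and isometric on $\cP(\cI^+)$. Its image is stable under the
projections $e_\Omega$, and it contains a countable family that is total in almost every fibre. Hence the image
is dense in the direct integral.

The orthogonal complement of $\cP(\cI^+)$ is a closed $G$-invariant subspace. If it were nonzero, it would
contain a nonzero smooth vector $f$. Then $(\xi,\cR f)=\langle\cP\xi,f\rangle=0$ for all $\xi\in\cI^+$, so
$\cR f=0$. This contradicts Theorem~\ref{thm:radon}. Together with Lemma~\ref{lem:shalika}, this gives the
isomorphism in (1). It is multiplicity free because the $\pi_\phi$ are pairwise non-isomorphic.

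For (2), let $f$ be fixed by $K$, and let $(f_\phi)_\phi$ be its image under (1). Choose $\xi_i\in(\cI^+)^K$ with
$\cP\xi_i\to f$. As $\cR$ is bounded on $K$-fixed vectors, $\cJ\xi_i\to\cR f$. After passing to a subsequence, we
have
\[
 [\xi_{i,\phi}]\to f_\phi\qquad\text{and}\qquad \cJ_\phi\xi_{i,\phi}\to(\cR f)_\phi
\]
for almost every $\phi$. These limits take place in finite-dimensional spaces. So $(\cR f)_\phi$ is the image of
$f_\phi$ under the injection induced by $\cJ_\phi$. The integrand in (2) is therefore $B_\phi(f_\phi,f_\phi)$, and
the formula follows from (1).

Part (3) follows from (1) and Lemma~\ref{lem:parameter}.
\end{proof}

\begin{corollary}\label{cor:discrete}
The irreducible subrepresentations of $L^2(X)$ are the $\pi_\phi$ with $\phi$ a discrete parameter of $G_X$. Each
occurs once, and none is tempered. In particular, these Langlands quotients are unitarizable.
\end{corollary}

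\begin{proof}
The irreducible subrepresentations of the direct integral correspond to the atoms of $\mu$, which are the discrete
parameters. They are not tempered by Proposition~\ref{prop:Langlands}(2).
\end{proof}

For $\GE_6\bs E_7$, the discrete series are thus indexed by the six-dimensional representations
$\phi_1\oplus\dots\oplus\phi_k$ of $L_F$ in which the $\phi_i$ are distinct, irreducible and symplectic.

\begin{corollary}
No supercuspidal representation of $G$ embeds in $C^\infty(X)$. That is, no supercuspidal representation of $E_7$ has
a nonzero $\GE_6$-invariant linear form, and none of $E_6$ or ${}^2E_6$ has a nonzero $F_4$-invariant linear form.
\end{corollary}

\begin{proof}
If $\pi\subset C^\infty(X)$ is irreducible and supercuspidal, then $\pi^\vee$ is a quotient of $C_c^\infty(X)$. As $G$
has trivial centre, $\pi^\vee$ is projective. So it embeds in $C_c^\infty(X)\subset L^2(X)$. It is also tempered, which
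contradicts Corollary~\ref{cor:discrete}.
\end{proof}

\end{document}
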